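\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\DeclareMathOperator{\gap}{gap}

\title{Binary strings of probabilistic automatic complexity two:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Gill determined which binary strings can be the unique most likely string of
  their length to be accepted by a two-state probabilistic automaton. We give a
  short, self-contained proof of his classification. Necessity follows from
  four interchanges of adjacent letters. Sufficiency follows from one explicit
  automaton, whose only parameters are an integer and a sign.
\end{abstract}

\section{Introduction}

Automatic complexity is a finite-state counterpart of Kolmogorov complexity: it
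counts the states an automaton needs in order to single out a string from all
others of the same length. Shallit and Wang \cite{SW01} defined it for
deterministic automata, and Hyde \cite{H13} for nondeterministic ones. Gill
\cite{Gill} carried the idea over to probabilistic finite-state automata (PFAs).
A PFA $M$ over an alphabet $\Sigma$ accepts each string $w$ with some
probability $\rho_M(w)$, and it singles out $w$ by making this probability
larger than that of any competitor.

\begin{defn}[Gill \cite{Gill}]
  The \textbf{gap} of $w$ in $M$ is
  \[
    \gap_M(w)=\min\{\rho_M(w)-\rho_M(z) : z\in\Sigma^{|w|},\ z\neq w\}.
  \]
  The \textbf{probabilistic automatic complexity} $A_P(w)$ is the smallest $k$
  such that $\gap_M(w)>0$ for some PFA $M$ with $k$ states.
\end{defn}

More than half of \cite{Gill} is spent proving the following classification.

\begin{thm}[{Gill \cite[Theorem~4.1]{Gill}}]\label{main}
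  A string $w$ over two letters has $A_P(w)=2$ exactly when, for some naming
  $i,j$ of the letters and some $n,m\geq0$, it is one of
  \begin{equation}\label{forms}
    i^nj^m, \qquad i^nj^mi, \qquad i^n(ji)^m, \qquad i^nj(ij)^m.
  \end{equation}
\end{thm}

Kjos-Hanssen \cite{KH26} has since shown that $A_P(w)\leq3$ for every $w$, so
Theorem~\ref{main} determines $A_P$ on all binary strings. He quotes the
classification without reproving it, and Gill's proof is the only earlier one we
know of.

That proof views a two-state PFA as a pair of affine maps of an interval. For
necessity, it works out the most likely string of every length for every such
pair. The cases depend on the signs of the slopes and on the positions of the
fixed points, the crossing point of the graphs, and the starting value. For
sufficiency, it treats seven families of strings separately, each by a limiting
argument in the coefficients.

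We keep the affine maps, but never need to find the most likely strings of a
general automaton. We assume instead that $w$ is the most likely string and
compare it with a few of its own rearrangements. This shows that a substring
$ijj$ forces the map for $j$ to be increasing, while a substring $ij^mi$ with
$m\geq1$ forces the map for $i$ to be decreasing. Only the strings in
\eqref{forms} avoid a conflict between these two rules. For the converse we
write down an automaton in which, beyond a prescribed length, every string
ending in $1$ beats every string ending in $0$. Its most and least likely
strings can then be read off, and they account for the whole list.

Section~\ref{sec:defs} fixes notation. In Section~\ref{sec:class} we pass to
affine maps, prove the two directions, and close with some remarks. The proof
relies on no outside results.

\section{Preliminaries}\label{sec:defs}

The alphabet $\Sigma$ is finite and has at least two letters. A
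\textbf{substring} is a block of consecutive letters, and a \textbf{run} is a
nonempty block of equal letters that cannot be extended in either direction.

\begin{defn}[see Rabin \cite{R63}]
  A \textbf{PFA} $M$ with $k$ states consists of a probability row vector
  $\vec\pi\in[0,1]^k$, a row-stochastic $k\times k$ matrix $P_\sigma$ for each
  $\sigma\in\Sigma$, and a column vector $\vec\eta\in\{0,1\}^k$ marking the
  accepting states. The \textbf{acceptance probability} of
  $w=w_1\cdots w_\ell$ is
  \[
    \rho_M(w)=\vec\pi P_{w_1}\cdots P_{w_\ell}\,\vec\eta.
  \]
\end{defn}

Call $w$ \textbf{maximal} for $M$ if $\rho_M(w)>\rho_M(z)$ for every other
string $z$ of the same length, and \textbf{minimal} if $\rho_M(w)<\rho_M(z)$ for
every such $z$. Both notions are strict. Exchanging accepting and nonaccepting
states replaces $\rho_M$ by $1-\rho_M$, and so turns minimal strings into
maximal ones.

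If all states accept or none does, then $\rho_M$ is constant and no nonempty
string is maximal. This applies to every one-state PFA. Hence a nonempty $w$ has
$A_P(w)=2$ if and only if it is maximal for a two-state PFA with exactly one
accepting state. The empty string has no competitors, so its complexity is a
matter of convention; in agreement with \cite{Gill} we take it to be $2$.

\section{Classification of binary strings with $A_P=2$}\label{sec:class}

We prove the two directions of Theorem~\ref{main} separately.

\begin{thm}\label{forward}
  Every binary string $w$ with $A_P(w)=2$ has one of the forms \eqref{forms}.
\end{thm}

\begin{thm}\label{reverse}
  Every string $w$ of one of the forms \eqref{forms} has $A_P(w)=2$.
\end{thm}

\subsection{The iterated function system of a two-state PFA}

Both proofs use the correspondence between PFAs and systems of affine maps from
\cite[\S4.1]{Gill}, where it is traced to Koci\'c and Simoncelli. We derive the
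two-state case in a coordinate centered at probability $1/2$.

Let $M$ have two states, with $\vec\eta=(1,0)^T$, and put
\[
  \beta(w)=2\rho_M(w)-1.
\]
Then $\beta$ orders strings in the same way as $\rho_M$. The probability vectors
of length two are the vectors
$\vec p(x)=\bigl(\frac{1+x}2,\frac{1-x}2\bigr)$ with $x\in[-1,1]$, and the state
distribution after reading $w$ is $\vec p(\beta(w))$. Write
$\vec\pi=\vec p(x_0)$, and let $f_\sigma(x)=a_\sigma+b_\sigma x$ be the affine
map for which the first and second rows of $P_\sigma$ are $\vec p(f_\sigma(1))$
and $\vec p(f_\sigma(-1))$. We have $\vec p(x)P_\sigma=\vec p(f_\sigma(x))$,
since both sides are affine in $x$ and they agree at $x=\pm1$. Therefore
\begin{equation}\label{ifs}
  \beta(w_1\cdots w_\ell)=f_{w_\ell}\circ\cdots\circ f_{w_1}(x_0).
\end{equation}
Each $f_\sigma$ maps $[-1,1]$ into itself, so $|b_\sigma|\leq1$. Conversely,
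given any $x_0\in[-1,1]$ and any affine maps $f_\sigma$ of $[-1,1]$ into itself,
the same formulas define a two-state PFA satisfying \eqref{ifs}.

\subsection{Proof of Theorem~\ref{forward}}

We use the adjacent interchange method familiar from scheduling. Kawase, Makino
and Seimi \cite{KMS16} and Kubo, Makino and Sakamoto \cite{KMS24} apply it to
find the best order in which to compose given affine maps. Their starting point,
and ours, is that $f\circ g-g\circ f$ is constant when $f$ and $g$ are affine.
Gill also compares the endings $01$ and $10$, and $011$ and $110$, within his
case analysis \cite[\S4.2]{Gill}. Here such comparisons are made anywhere in the
string, and serve to determine the signs of the slopes.

\begin{lem}\label{signs}
  Let $w$ be maximal for the system \eqref{ifs}, and let $i\neq j$ be letters.
  \begin{enumerate}
    \item[(a)] If $ijj$ is a substring of $w$, then $b_j>0$.
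    \item[(b)] If $ij^mi$ is a substring of $w$ for some $m\geq1$, then $b_i<0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The maps $f_j\circ f_i$ and $f_i\circ f_j$ have the same slope, so
  $\Delta=f_j\circ f_i-f_i\circ f_j$ is a constant. For a string $v$, let $b_v$
  be the product of the slopes of its letters, with $b_v=1$ if $v$ is empty.
  Reading $v$ multiplies differences by $b_v$, so for all strings $u$ and $v$,
  \begin{equation}\label{swap}
    \beta(u\,ij\,v)-\beta(u\,ji\,v)=\Delta b_v.
  \end{equation}

  (a) Write $w=u\,ijj\,v$, and move the displayed $i$ one place and then two
  places to the right. Maximality and \eqref{swap} give
  \begin{align*}
    0&<\beta(w)-\beta(u\,jij\,v)=\Delta b_v\,b_j,\\
    0&<\beta(w)-\beta(u\,jji\,v)=\Delta b_v\,(b_j+1).
  \end{align*}
  As $b_j+1\geq0$, the second line forces $\Delta b_v>0$. The first then gives
  $b_j>0$.

  (b) Write $w=u\,ij^mi\,v$, and move one of the two displayed $i$'s one place
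  inward. Now we get
  \begin{align*}
    0&<\beta(w)-\beta(u\,ji\,j^{m-1}i\,v)=\Delta b_v\,b_j^{m-1}b_i,\\
    0&<\beta(w)-\beta(u\,ij^{m-1}\,ij\,v)=-\Delta b_v.
  \end{align*}
  Thus $b_j^{m-1}b_i<0$. The factor $b_j^{m-1}$ equals $1$ if $m=1$, and it is
  positive by (a) if $m\geq2$. Hence $b_i<0$.
\end{proof}

Now let $w$ be a binary string with $A_P(w)=2$. If $w$ has at most two runs, it
has the form $i^nj^m$. Otherwise, fix a system \eqref{ifs} for which $w$ is
maximal, and let $i$ be the first letter of $w$ and $j$ the other letter. Part
(b), applied around the second run, gives $b_i<0$. By (a) with the letters
exchanged, $jii$ is not a substring of $w$. So if $w$ has exactly three runs, it
has the form $i^nj^mi$.

If $w$ has four or more runs, the same reasoning around the third run gives
$b_j<0$, so $ijj$ is not a substring either. Every run after the first then has
length one, and $w$ has the form $i^n(ji)^m$ or $i^nj(ij)^m$. \qed

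\subsection{Proof of Theorem~\ref{reverse}}

First let $\Sigma=\{0,1\}$. Fix $n\geq0$ and $s\in\{+1,-1\}$, put $h=2^{-n}$,
and take
\begin{equation}\label{witness}
  x_0=(-1)^n,\qquad f_0(x)=-\frac x2,\qquad f_1(x)=\frac{6+sx}{8}\,h.
\end{equation}
The map $f_0$ halves absolute values and $f_1$ sends $[-1,1]$ into $(h/2,h)$, so
this is a two-state PFA.

Any string containing a $1$ has $|\beta|<h$: this holds just after its last $1$,
and further $0$'s preserve it. Also $\beta(0^{n+k})=(-1/2)^kh$ for $k\geq0$.
Hence $0^n$ is maximal, and $|\beta(u)|\leq h$ whenever $|u|\geq n$. It follows
that
\[
  \beta(u0)\leq h/2<\beta(v1)\qquad\text{whenever } |u|=|v|\geq n.
\]
So at lengths above $n$, to show that a string ending in $0$ is minimal, or that
a string ending in $1$ is maximal, we need only compare it with strings having
the same last letter. The map $f_0$ is strictly decreasing, while $f_1$ is
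strictly increasing for $s=+1$ and strictly decreasing for $s=-1$. Thus for
$|u|\geq n$:
\begin{itemize}
  \item if $u$ is maximal, then $u0$ is minimal;
  \item if $s=+1$ and $u$ is maximal, then $u1$ is maximal;
  \item if $s=-1$ and $u$ is minimal, then $u1$ is maximal.
\end{itemize}
Starting from $0^n$, these rules give the following for every $m\geq0$:
\[
  \begin{array}{c|cc}
         & \text{maximal} & \text{minimal}\\ \hline
    s=+1 & 0^n1^m    & 0^n1^m0\\
    s=-1 & 0^n(01)^m & 0^n(01)^m0
  \end{array}
\]
By Section~\ref{sec:defs}, all these strings have complexity $2$, and so do the
strings obtained from them by exchanging $0$ and $1$. The first row gives the
first two forms in \eqref{forms}. The second row gives the other two, since for
$n\geq1$
\[
  0^n(10)^m=0^{n-1}(01)^m0 \qquad\text{and}\qquad 0^n1(01)^m=0^{n-1}(01)^{m+1},
\]
while $(10)^m$ and $1(01)^m$ are $(01)^m$ and $(01)^m0$ with the letters
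exchanged.

Finally, suppose $\Sigma$ has further letters. Take a two-state PFA over
$\{0,1\}$ for which $w$ is maximal and, as in \cite[\S4.4]{Gill}, give each new
letter the matrix $(P_0+P_1)/2$. The probability of a string of length $|w|$
containing a new letter is then an average of the probabilities of two or more
distinct binary strings of that length. It is therefore less than that of $w$,
which remains maximal. This proves Theorem~\ref{reverse}, and with it
Theorem~\ref{main}. \qed

\subsection{Further remarks}

The proof of Theorem~\ref{forward} uses less than maximality. A binary string
must already be on the list \eqref{forms} if, in some two-state PFA, it beats
every other string obtainable from it by at most two interchanges of adjacent
letters. Moreover, nonnegativity of the transition probabilities enters only
through the inequality $b_j\geq-1$ in Lemma~\ref{signs}(a). That inequality
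cannot be dropped: Gill \cite[\S6.1]{Gill} gives an affine system with one slope
equal to $-3/2$ for which $0100$ is maximal.

Gill's longer analysis also yields information about each individual two-state
PFA over a binary alphabet, notably that its maximal strings form a regular
language \cite[\S4.4]{Gill}. This is not part of Theorem~\ref{main}, and we have
not reproved it.

By \cite{KH26}, a description of the strings with $A_P=2$ over larger alphabets
would determine $A_P$ completely. Lemma~\ref{signs} holds over any alphabet, but
it speaks only of substrings involving two letters.

\begin{que}
  Which strings containing three or more distinct letters have $A_P=2$?
\end{que}

\end{document}
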